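# Robust Combiners Need Long Keys

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the length of the secret key of a robust combiner. A $(t,k)$-combiner turns $k$ candidate implementations of a primitive, each with an $n$-bit key, into one implementation which is secure whenever $t$ of the candidates are. Running $k-t+1$ candidates on independent keys achieves this with $(k-t+1)n$ secret bits. It is shown that, for constant $k$, every fully black-box combiner for one-way functions, pseudorandom generators or pseudorandom functions needs $(k-t+1)n-O(\log n)$ secret bits. The combiner may make polynomially many adaptive calls, process the answers arbitrarily and use public randomness. Moreover, saving $\Delta$ bits forces a security loss of $2^{\Omega(\Delta)}/\mathrm{poly}(n)$. The proof constructs a *stable inverter*, whose answers, including its refusals, hardly depend on where a challenge is hidden in a candidate. Whenever this inverter fails, a candidate can be modified so that some outputs of the combiner become nearly $2^n$ times more likely, and this can happen only a bounded number of times. In particular, two candidates require $2n-O(\log n)$ key bits.

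## I. Introduction

Consider a user who holds two pseudorandom functions, built on unrelated assumptions, and fears that one of them will be broken. The usual hedge is to store two independent keys and add the two outputs. The user would prefer to store one key. However, the same key cannot simply be given to both functions, since the broken one may reveal it. Stretching it into two keys calls for a secure generator, which is the very thing in doubt. A construction that tolerates broken components is called a robust combiner, and the problem is the following:

*Given $k$ candidates with $n$-bit keys, of which at least $t$ are secure, how many secret bits does a black-box construction need in order to be secure?*

The combination of ciphers goes back to Asmuth and Blakley [1] and Even and Goldreich [2]. Robust combiners were formalized by Herzberg [3] and by Harnik, Kilian, Naor, Reingold and Rosen [4]. The standard combiners pay for robustness in key length, in output length, or in both. The cost in output length is well understood. Boneh and Boyen [5] asked whether collision-resistant hash functions can be combined with a shorter output than concatenation gives. Negative answers of increasing generality were given in [5]–[8], and Pietrzak [6] treated the threshold case. Mittelbach [9] obtained output length bounds for preimage resistance, second preimage resistance and target collision resistance. These bounds do not address the key. Indeed, the standard combiner for pseudorandom functions has no output overhead, and its key grows by the factor $k-t+1$. We know of no earlier result showing that this growth is necessary.

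Input length has been studied for the related problem of amplifying a weak one-way function. Goldreich, Impagliazzo, Levin, Venkatesan and Zuckerman [10] showed that short inputs suffice for regular functions. For general black-box amplification to inversion probability $\epsilon$ with $q$ calls, Lin, Trevisan and Wee [11] proved the lower bound $n+\Omega(\log(1/\epsilon))-O(\log q)$. Brzuska, Couteau, Karanko and Rohrbach [12] proved a bound that grows with the weakness of the function, for constructions with a direct product structure. The work closest to ours in method is that of Holenstein and Sinha [13]. Following Simon [14], they give the adversary an oracle which returns only preimages that are safe to reveal, and they use it to rule out pseudorandom generators making $o(n/\log n)$ calls.

In this paper, we answer the question above for every constant $k$. The optimal key length is
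$$(k-t+1)n-O(\log n)$$
for one-way functions, pseudorandom generators and pseudorandom functions. No restriction is placed on the structure of the combiner or on the adaptivity of the reduction. We first construct a stable inverter for constructions making any polynomial number of calls. Safe preimages come from [13], and the study of an oracle under a change at one random point comes from [14], [15]. Our safety conditions bound expected partial derivatives of all small orders, as in the work of Kim and Vu [16]. We also use random deletion, which is familiar from differential privacy [17]. We then show that if the inverter rarely succeeds, some candidates can be spoiled so that the combiner loses nearly $n$ bits of entropy for each of them, on a noticeable part of its inputs. Repeating this step gives the bound.

Section II fixes the notation and the model, and Section III records the upper bound. Section IV constructs the stable inverter. Section V proves the main theorem, and Section VI applies it to the three primitives. Section VII concludes.

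## II. Preliminaries and Definitions

### A. Notation

Logarithms are to base 2, and $[k]=\{1,\dots,k\}$. The integers $1\le t\le k$ are constants, and
$$s=k-t+1,\qquad \mathcal X=\{0,1\}^n,\qquad D=2^n.$$
Total variation distance is denoted by $d(\cdot,\cdot)$, and an indicator by $\mathbf 1[\cdot]$. The constant in an expression $N^{O(1)}$ depends only on $k$. The advantage of an inverter is its success probability. The advantage of a distinguisher is the absolute difference of its two acceptance probabilities.

### B. Two Standard Tools

**Lemma 1.** *Let $(B_x)_{x\in\mathcal X}$ be independent bits, each equal to 1 with probability $\rho$. Let $U$ be jointly distributed with them and take at most $2^m+1$ values. Then*
$$\mathbb E_x\, d\big(P_U,\,P_{U\mid B_x=1}\big)\le\sqrt{\frac{m+1}{2\rho D}}.$$

*Proof:* See the Appendix. ∎

**Lemma 2** ([18], [19, Ch. 3])**.** *Let $T:\{0,1\}^n\to\{0,1\}^{n+1}$. With $\mathrm{poly}(n)$ calls to $T$, one can compute a generator of any polynomial output length and a function family of any polynomial input and output lengths, both with $n$-bit keys. A $q$-query distinguisher for either can be turned into a $\mathrm{poly}(n,q)$-query distinguisher for the generator $T$, and the advantage decreases by a factor of at most $\mathrm{poly}(n,q)$. This transformation does not depend on $T$ and holds in the presence of arbitrary further oracles.*

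### C. System Model

The candidates $f_1,\dots,f_k$ all have one of the following forms, where $\ell>n$, $a$ and $b$ are fixed polynomials in $n$.

1. One-way functions: $f_i:\{0,1\}^n\to\{0,1\}^n$. Here the key is the input.
2. Pseudorandom generators: $f_i:\{0,1\}^n\to\{0,1\}^{\ell}$. Here the key is the seed.
3. Pseudorandom functions: $f_i:\{0,1\}^n\times\{0,1\}^a\to\{0,1\}^b$.

A *construction* $C$ is a deterministic polynomial-time algorithm with oracle access to the candidates, which implements a primitive of the same kind. It has a uniform secret key $v\in\{0,1\}^m$. It may also have a uniform public parameter $\pi$, which is given to the adversary. A constructed generator must output more than $m$ bits, and the truth table of a constructed pseudorandom function must have more than $m$ bits.

**Definition 1** (Fully black-box combiner [4], [20])**.** An *$(\alpha,q)$-reduction* for $C$ is a randomized oracle algorithm $R$ making at most $q$ queries, with the following property. For all candidates $f_1,\dots,f_k$ and every adversary $A$, efficient or not, with advantage at least $\alpha$ against $C^{f_1,\dots,f_k}$, there are at least $s$ indices $i$ for which $R^{f_1,\dots,f_k,A}(i)$ has advantage at least $1/q$ against $f_i$.

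The construction is a *fully black-box $(t,k)$-combiner* if for every polynomial $p$ there is a polynomial $q$ such that a $(1/p(n),q(n))$-reduction exists for all large $n$.

**Remark 1.** Only the number of queries of $R$ is bounded, and its queries may be adaptive. All calls use the same key length $n$. If shorter keys were allowed, one could shorten the combined key trivially by lowering the security parameter.

## III. Concatenation Type Upper Bound

We first record the standard combiners, with which the lower bound is to be compared.

**Proposition 1.** *For each of the three primitives there is a fully black-box $(t,k)$-combiner with $m=sn$. For one-way functions with a public parameter, $m=sn-\lfloor c\log n\rfloor$ is achievable for every constant $c$.*

*Proof:* Give independent keys to $f_1,\dots,f_s$. For one-way functions, concatenate the outputs. For the other two primitives, add the outputs modulo 2, after stretching the generators beyond $sn$ bits by Lemma 2. For each $i\le s$, the reduction puts its challenge in position $i$ and simulates the other positions. Hence an attack on the construction breaks all $s$ candidates.

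For the last statement, move $\lfloor c\log n\rfloor$ input bits into $\pi$. The reduction guesses those that belong to its challenge and loses a factor of at most $n^c$. ∎

## IV. Multi-Level Stable Inversion

Before turning to combiners, we study how to invert a construction without helping to invert its components. A *table* is a function $T_i:\mathcal X\to\{0,1\}^{n+1}$. Let $F$ be a deterministic algorithm with access to tables $T_1,\dots,T_k$. It takes a public parameter $\pi$ and a seed $v\in\{0,1\}^m$, and outputs a string in $\{0,1\}^{m'}$. It makes at most $N$ queries and never repeats one. We may assume $N\ge\max\{m,n,2\}$. Suppressing $\pi$, we write
$$P_T(z)=\Pr_v[F^T(v)=z].$$

Two examples motivate the definitions. If $F(v)=T_1(v)$, then any inverter for $F$ inverts $T_1$. Here, planting the value $y$ at a random point of $T_1$ always creates a preimage of the output $y$. If instead $F(v)$ is a typical $(n+1)$-bit hash of $(v,T_1(v))$, then planting $y$ at a random point almost never creates a preimage of a given output. This suggests refusing to reveal a computation when one of its answers can be planted.

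The difficulty is that a refusal may itself leak information. Whether one value can be planted may depend on where a second value sits in the table. We therefore first suppress computations in which many values can be planted together, and then work downwards. Random deletions between the levels limit how much one table entry can undo these decisions.

Throughout this section we fix $\pi$, a set $\mathcal S\subseteq[k]$ of *protected* indices, the tables outside $\mathcal S$, and numbers
$$\lambda\ge 2^{-kn},\qquad 2^{-n/(k+1)}\le\eta\le1. \tag{1}$$
The letter $T$ denotes the tuple of protected tables.

**Definition 2.** An *edge* is a triple $(i,x,y)$ with $i\in\mathcal S$, $x\in\mathcal X$ and $y\in\{0,1\}^{n+1}$. Its *point* is $(i,x)$ and its *label* is $(i,y)$. A *graph* is any set of edges. It may have several edges, or none, at one point. We identify $T$ with its graph.

For a fixed output $z$, a *run* $u$ is a seed together with a sequence of answers to the protected queries under which $F$ outputs $z$. Its set of edges is $E(u)$.

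For a label $o=(i,y)$, put $e(x,o)=(i,x,y)$. For a tuple of labels $Y=(o_1,\dots,o_r)$ and $\mathbf x\in\mathcal X^r$, put $e(\mathbf x,Y)=\{e(x_a,o_a):a\in[r]\}$. If these $r$ edges are distinct, let $\mathcal U(\mathbf x,Y)$ be the set of runs containing all of them. Otherwise let it be empty. Let $\mathcal Y_r(u)$ be the set of label tuples of ordered $r$-tuples of distinct edges of $u$, so that $|\mathcal Y_r(u)|\le N^r$. For $r=0$ there is a single empty tuple, and $\mathcal U$ contains all runs.

Given nonnegative weights $g_G(u)$, indexed by graphs and runs, the *load* of $Y$ is
$$\mathcal L_Y(g;G)=\mathbb E_{\mathbf x}\sum_{u\in\mathcal U(\mathbf x,Y)}g_{G\cup e(\mathbf x,Y)}(u), \tag{2}$$
where $\mathbf x$ is uniform. The initial weights and their loads are
$$w^{k+1}_G(u)=\frac{2^{-m}}{\lambda}\,\mathbf 1[E(u)\subseteq G],\qquad L_Y(G)=\mathcal L_Y(w^{k+1};G). \tag{3}$$
All these objects depend on $z$.

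**Definition 3.** Let $v$ be a seed, let $z=F^T(v)$, and let $u$ be the run of $v$ under $T$. The seed is *good* if $P_T(z)\ge\lambda$ and
$$L_Y(T)\le\eta^r\qquad\text{for all }1\le r\le k\text{ and }Y\in\mathcal Y_r(u).$$

Write $T[i,x\leftarrow y]$ for $T$ with the value at $(i,x)$ replaced by $y$. The main result of this section is the following.

**Theorem 1** (Stable inversion)**.** *For every $T$ and $z$ there is a distribution $\mathsf{Sel}(T,z)$, supported on $\bot$ and the preimages of $z$ under $F^T$, with the following properties.*

1. *Each good preimage of $z$ has probability at least $2^{-m}/(2P_T(z))$.*
2. *For all $T$, $z$, $i\in\mathcal S$ and $y$,*
$$\mathbb E_x\, d\big(\mathsf{Sel}(T,z),\ \mathsf{Sel}(T[i,x\leftarrow y],z)\big)\le\xi,\qquad\text{where }\xi=\eta N^{O(1)}.$$

*Proof:* Fix $z$, and put $\tau=2^{k+1}N$ and $\rho=1/\tau$. Let $G^\circ$ be obtained from $G$ by deleting each edge independently with probability $\rho$. We write $G+e$ for $G\cup\{e\}$. For $r=k,k-1,\dots,0$, define
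$$A^r_G(u)=\max\Big\{\eta^r,\ \max_{Y\in\mathcal Y_r(u)}\mathcal L_Y(w^{r+1};G)\Big\}, \tag{4}$$
$$\psi^r_G(u)=\frac{\eta^r}{A^r_G(u)}\,w^{r+1}_G(u),\qquad w^r_G(u)=\mathbb E\,\psi^r_{G^\circ}(u). \tag{5}$$
All these weights are at most $w^{k+1}_G(u)$. In particular, they vanish unless $E(u)\subseteq G$.

For $r=0$, the load in (4) is $\sum_u w^1_G(u)$. Hence
$$\sum_u\psi^0_G(u)\le1. \tag{6}$$
Define $\mathsf{Sel}(G,z)$ as follows. Draw $G^\circ$, choose the run $u$ with probability $\psi^0_{G^\circ}(u)$, and output its seed. With the remaining probability, output $\bot$. Thus $u$ is chosen with probability $w^0_G(u)$. We establish three claims about these weights.

**Claim 1.** *For every graph $G$, edge $e$ and $0\le r\le k+1$, we have $w^r_{G+e}\ge\rho\, w^r_G$. Consequently,*
$$\mathcal L_Y(w^r;G+e)\ge\rho\,\mathcal L_Y(w^r;G).$$
*For $r\le k$ we also have $A^r_{G+e}\ge\rho A^r_G$ and*
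$$|w^r_{G+e}(u)-w^r_G(u)|\le\mathbb E\,|\psi^r_{G^\circ+e}(u)-\psi^r_{G^\circ}(u)|. \tag{7}$$

*Proof of Claim 1.* The cases $e\in G$ and $r=k+1$ are immediate. Otherwise, conditioning on whether $e$ is deleted gives
$$w^r_{G+e}=\rho\,w^r_G+(1-\rho)\,\mathbb E\,\psi^r_{G^\circ+e}.$$
This proves the first inequality and (7). The statements on loads and on $A^r$ follow from (2) and (4). □

Let $b_r=r(r-1)/2$. Let $\mathcal G_r$ be the class of graphs contained in the union of some tuple of protected tables and at most $b_r$ further edges. These classes are increasing in $r$ and closed under deletions. Adding $r$ edges to a graph in $\mathcal G_r$ gives a graph in $\mathcal G_{r+1}$.

**Claim 2.** *Let $Y$ have length $r$. Then*
$$\mathcal L_Y(w^r;G)\le(\tau\eta)^r \tag{8}$$
*for every $G$ if $r\le k$, and for every $G\in\mathcal G_k$ if $r=k+1$.*

*Proof of Claim 2.* Let $r\le k$ and $u\in\mathcal U(\mathbf x,Y)$. The run $u$ has weight zero if an edge of $e(\mathbf x,Y)$ is deleted. Given that none is, $(G\cup e(\mathbf x,Y))^\circ$ has the law of $G^\circ\cup e(\mathbf x,Y)$. Therefore
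$$\mathcal L_Y(w^r;G)\le\mathbb E\,\mathcal L_Y(\psi^r;G^\circ).$$
Fix a value $H$ of $G^\circ$. Since $Y\in\mathcal Y_r(u)$, applying Claim 1 $r$ times gives
$$A^r_{H\cup e(\mathbf x,Y)}(u)\ge\mathcal L_Y\big(w^{r+1};H\cup e(\mathbf x,Y)\big)\ge\rho^r\,\mathcal L_Y(w^{r+1};H).$$
Substituting in (5) and summing gives $\mathcal L_Y(\psi^r;H)\le\eta^r/\rho^r$. If $\mathcal L_Y(w^{r+1};H)=0$, the left side is zero and the bound holds as well.

Now let $r=k+1$ and $G\subseteq T\cup E^*$, where $|E^*|\le b_k$. A pair $(\mathbf x,u)$ contributing to $L_Y(G)$ is determined by three things: the seed, the positions of the $k+1$ planted edges in the query sequence, and the set of other edges of $u$ that lie in $E^*$. Indeed, these data allow us to replay the computation and read off $\mathbf x$. Hence, by (1),
$$L_Y(G)\le\frac{2^{-m}}{\lambda}\cdot\frac{2^mN^{k+1}2^{b_k}}{D^{k+1}}\le\frac{2^{b_k}N^{k+1}}{D}\le(\tau\eta)^{k+1}.\qquad\square$$

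**Claim 3.** *Put $\delta_r=\eta\,\tau^{(2k+3)(k+1-r)}$. Let $G\in\mathcal G_r$, let $o$ be a label, let $u$ be a run, and let $e=e(x,o)$ with $x$ uniform. Then*
$$\mathbb E_x\big[\mathbf 1[e\notin E(u)]\ |g_{G+e}(u)-g_G(u)|\big]\le\delta_r\,g_G(u) \tag{9}$$
*holds for $g=w^r$ when $0\le r\le k+1$, and for $g=\psi^r$ when $0\le r\le k$.*

*Proof of Claim 3.* We use downward induction. For $r=k+1$ the left side is zero. Let $r\le k$, and let $Y$ have length $r$. The change in $\mathcal L_Y(w^{r+1};G)$ caused by adding $e$ is an average over $\mathbf x'$ of sums of terms
$$w^{r+1}_{G'+e}(u')-w^{r+1}_{G'}(u'),\qquad G'=G\cup e(\mathbf x',Y)\in\mathcal G_{r+1},\quad u'\in\mathcal U(\mathbf x',Y).$$
There are three cases.

- If $e\notin E(u')$, the induction hypothesis applies.
- If $e\in E(u')$ and $e\in G'$, the term is zero.
- If $e\in E(u')$ and $e\notin G'$, the old weight is zero, and the new weight is counted in $\mathcal L_{(Y,o)}(w^{r+1};G)$.

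By Claim 2, we obtain
$$\mathbb E_x\big|\mathcal L_Y(w^{r+1};G+e)-\mathcal L_Y(w^{r+1};G)\big|\le\delta_{r+1}\,\mathcal L_Y(w^{r+1};G)+(\tau\eta)^{r+1}. \tag{10}$$

Write $A=A^r_G(u)$ and $A'=A^r_{G+e}(u)$. Summing (10) over $Y\in\mathcal Y_r(u)$ and using $A\ge\eta^r$ gives
$$\mathbb E_x|A'-A|\le N^r\big(\delta_{r+1}+\tau^{r+1}\eta\big)A. \tag{11}$$
Write also $w=w^{r+1}_G(u)$ and $w'=w^{r+1}_{G+e}(u)$. Since $A'\ge\rho A$ by Claim 1,
$$\Big|\frac{w'}{A'}-\frac wA\Big|\le\frac{\tau}{A}\,|w'-w|+\frac{\tau w}{A}\cdot\frac{|A'-A|}{A}.$$
The induction hypothesis and (11) now give (9) for $\psi^r$ with the factor
$$\tau\delta_{r+1}+\tau N^r(\delta_{r+1}+\tau^{r+1}\eta)\le3\tau^{2k+2}\delta_{r+1}\le\delta_r .$$
Here we used $N\le\tau$ and $\eta\le\delta_{r+1}$. Finally, (7) transfers the bound from $\psi^r$ to $w^r$. □

We now prove property 1. Let $u$ be the run of a good preimage of $z$, and let $E(u)\subseteq G\subseteq T$. For $1\le r\le k$ and $Y\in\mathcal Y_r(u)$,
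$$\mathcal L_Y(w^{r+1};G)\le L_Y(T)\le\eta^r,$$
so $A^r_G(u)=\eta^r$. For $r=0$, we have $A^0_G(u)\le P_T(z)/\lambda$, since $P_T(z)\ge\lambda$. The edges of $u$ survive all $k+1$ rounds of deletion with probability at least $(1-\rho)^{(k+1)N}\ge1/2$. Therefore
$$w^0_T(u)\ge\frac12\cdot\frac{2^{-m}}\lambda\cdot\frac{\lambda}{P_T(z)},$$
as required.

For property 2, let $e_x$ be the edge of $T$ at $(i,x)$. Put $T_x=T\setminus\{e_x\}$ and $e=(i,x,y)$, so that $T[i,x\leftarrow y]=T_x+e$. The law $\mathsf{Sel}(T_x,z)$ is the law of the output of $\mathsf{Sel}(T,z)$ given that $e_x\notin T^\circ$. By Lemma 1,
$$\mathbb E_x\,d\big(\mathsf{Sel}(T,z),\mathsf{Sel}(T_x,z)\big)\le\sqrt{\frac{(m+1)\tau}{2D}}. \tag{12}$$
Next, for every $H\subseteq T$, we have
$$\mathbb E_x\sum_u|\psi^0_{H+e}(u)-\psi^0_H(u)|\le\delta_0+\tau\eta. \tag{13}$$
Indeed, runs not containing $e$ contribute at most $\delta_0$, by Claim 3 and (6). Runs containing $e$ contribute at most $\mathcal L_{(i,y)}(w^1;H)\le\tau\eta$, by Claim 2.

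The graph $T_x^\circ$ has the law of $T^\circ$ conditioned on an event of probability $\rho$. Thus (7) and (13) give
$$\mathbb E_x\,d\big(\mathsf{Sel}(T_x,z),\mathsf{Sel}(T_x+e,z)\big)\le\tau\,\mathbb E_{T^\circ}\mathbb E_x\sum_u|\psi^0_{T^\circ+e}(u)-\psi^0_{T^\circ}(u)|\le\tau(\delta_0+\tau\eta). \tag{14}$$
Since $m\le N$ and $D^{-1/2}\le\eta$, the sum of (12) and (14) is at most $\eta N^{O(1)}$. ∎

## V. Breaking Constructions with Short Seeds

Theorem 1 is useful only if good seeds are common, and for uniform tables they need not be. For example, the composition of two permutations is one-way whenever one of them is, although it has a short input. The insecure candidates must therefore be chosen with care. We give them a few large fibers. The following theorem is the main result of the paper.

**Theorem 2.** *For every $k$ there is a constant $c$ with the following property. Let $F$ be as in Section IV, put $\mu=\min\{m,m'+1\}$, and suppose that*
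$$\Delta:=sn-\mu\ge c\log N.$$
*Then there are a set $\mathcal S$ of $t$ indices and a joint distribution of tables $T=(T_1,\dots,T_k)$ and a function $\mathsf{Inv}$ such that the following hold.*

1. *The value $\mathsf{Inv}(\pi,z)$ is always $\bot$ or a preimage of $z$ under $F^T(\pi,\cdot)$. For uniform $\pi$ and $v$,*
$$\Pr\big[\mathsf{Inv}(\pi,F^T(\pi,v))\ne\bot\big]\ge N^{-c}.$$
2. *For each $i\in\mathcal S$, the table $T_i$ is uniform. Let $x$ be uniform, and let an algorithm make at most $q$ queries to $T$ and $\mathsf{Inv}$. If its input is changed from $T_i(x)$ to an independent uniform string, the joint law of $x$ and its output changes by at most $q\zeta$ in total variation, where*
$$\zeta=N^c\,2^{-\Delta/(k(k+1))}.$$

**Remark 2.** The success probability in property 1 does not depend on $\Delta$ or $q$. Thus, when $N$ is polynomial and $\Delta=\omega(\log n)$, the construction is broken with a fixed inverse polynomial probability, while $t$ of its components resist any polynomial number of queries.

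*Proof of Theorem 2:* Call a distribution of tables a *$(\mathcal B,\lambda,\epsilon)$-distribution* if two conditions hold. First, the tables outside $\mathcal B$ are uniform, independent of each other, and independent of the tables in $\mathcal B$. Second, for independent uniform $\pi$ and $v$,
$$\Pr\big[P_T(F^T(v))\ge\lambda\big]\ge\epsilon .$$
We need two lemmas, which are proved in Subsections V-A and V-B.

**Lemma 3.** *There is a constant $c_0$, depending only on $k$, such that the following holds. Consider a $(\mathcal B,\lambda,\epsilon)$-distribution, a protected set $\mathcal S$ disjoint from $\mathcal B$, and $\eta$ as in (1). Suppose that $v$ is good with probability less than $\epsilon/2$. Then there are a nonempty $\mathcal J\subseteq\mathcal S$ and a $(\mathcal B\cup\mathcal J,\lambda',\epsilon')$-distribution with*
$$\epsilon'=\epsilon N^{-c_0},\qquad\lambda'=\lambda\,\epsilon\,(\eta D)^{|\mathcal J|}N^{-c_0}.$$

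**Lemma 4.** *Let the protected tables be uniform and independent of the other tables. Given the tables, draw the values $\mathsf{Inv}(\pi,z)$ independently from the distributions of Theorem 1. Then property 2 of Theorem 2 holds with $\xi+1/D$ in place of $\zeta$.*

Set $\eta=2^{-\Delta/(k(k+1))}$. Since $\Delta\le kn$, this choice satisfies (1).

Uniform tables form an $(\emptyset,2^{-\mu},1/2)$-distribution. Indeed, $P_T(F^T(v))\ge2^{-m}$ always holds, and outputs of probability less than $2^{-m'-1}$ have total probability at most $1/2$.

Starting from this distribution, repeat the following step while $|\mathcal B|<s$. At least $t$ indices lie outside $\mathcal B$, so choose a set $\mathcal S$ of $t$ of them. If $v$ is good with probability at least $\epsilon/2$, stop. Otherwise, replace the distribution by the one from Lemma 3.

There are at most $k$ replacements. Hence, at all times,
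$$\epsilon\ge N^{-c_1},\qquad c_1=kc_0+1.$$
After any positive number of replacements,
$$\lambda\ge2^{-\mu}(\eta D)^{|\mathcal B|}N^{-c_2},\qquad c_2=k(c_0+c_1). \tag{15}$$
Take $c>2kc_2$. Then $\eta D\ge2^{n/2}\ge2^{\Delta/(2k)}>N^{c_2}$. So $\lambda\ge2^{-\mu}\ge2^{-kn}$ throughout, as (1) requires.

If $|\mathcal B|$ ever reached $s$, then (15) would give
$$\lambda\ge2^{\Delta}\eta^sN^{-c_2}\ge2^{\Delta/2}N^{-c_2}>1.$$
This is impossible, since $P_T(z)\le1$ and $\epsilon>0$. Therefore the procedure stops at a distribution in which $v$ is good with probability at least $N^{-c_1}/2$.

Use this distribution and its set $\mathcal S$, and draw $\mathsf{Inv}$ as in Lemma 4. By Theorem 1, its success probability is at least
$$\mathbb E_{\pi,T}\sum_{z:P_T(z)>0}P_T(z)\cdot\#\{\text{good preimages of }z\}\cdot\frac{2^{-m}}{2P_T(z)}=\frac12\Pr[v\text{ is good}]\ge\frac{N^{-c_1}}4 .$$
Also $\xi+1/D\le\eta N^{O(1)}$. Both properties follow for a large enough $c$. ∎

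### A. Spoiling the Candidates (Proof of Lemma 3)

With probability greater than $\epsilon/2$, the run of $v$ has a tuple $Y\in\mathcal Y_r(u)$, for some $1\le r\le k$, with $L_Y(T)>\eta^r$. By the pigeonhole principle, we can fix $r$, distinct query positions $j_1,\dots,j_r$, and indices $i_1,\dots,i_r\in\mathcal S$ such that the following event $\mathcal E$ has probability at least
$$\epsilon_1=\frac{\epsilon}{2k(kN)^k}.$$
The event $\mathcal E$ is that, for each $a\in[r]$, query number $j_a$ is made to table $i_a$, and that the labels $Y$ of these $r$ queries satisfy $L_Y(T)>\eta^r$. Let $\mathcal J=\{i_1,\dots,i_r\}$.

*The new tables.* Put $\gamma=1/(2kN)$, and note that $(1-r\gamma)^N\ge1/2$. Draw $T'$ from the given distribution. Draw independent uniform strings $y_1,\dots,y_r\in\{0,1\}^{n+1}$, and put $Y=((i_a,y_a))_{a\in[r]}$.

Color the protected points independently. A point $(i,x)$ receives each color $a$ for which $i_a=i$ with probability $\gamma$, and otherwise stays uncolored. Let $\tilde T$ take the value $y_a$ at the points of color $a$ and agree with $T'$ elsewhere.

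Only the tables in $\mathcal J$ have changed, so the independence condition holds for $\mathcal B\cup\mathcal J$. For fixed $\pi$, $T'$ and $Y$, define
$$M(z)=\mathbb E\,P_{\tilde T}(z),$$
where the expectation is over the coloring. This is a probability distribution on outputs.

*A large load gives a large $M(z)$.* Let $T$ be obtained from $T'$ by writing $y_a$ at a point $(i_a,x_a)$ for each $a$, where these points are distinct. We show that
$$M(z)\ge\frac{\lambda}2\Big(\frac{\gamma^2D}{N}\Big)^rL_Y(T). \tag{16}$$
Let $\mathcal W$ be the set of runs with output $z$ that contribute to $L_Y(T)$ for some $\mathbf x$. Each of them contributes for at most $N^r$ tuples $\mathbf x$. Hence
$$\lambda L_Y(T)\le2^{-m}(N/D)^r\,|\mathcal W|.$$
A run in $\mathcal W$ has at most $2r$ edges outside $T'$, and the label of each such edge occurs in $Y$. The run is contained in $\tilde T$ if the points of these edges receive suitable colors and its other points stay uncolored. This has probability at least $\gamma^{2r}/2$. Distinct runs contained in $\tilde T$ have distinct seeds. Thus $M(z)\ge2^{-m}|\mathcal W|\gamma^{2r}/2$, which proves (16).

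*Such outputs occur with noticeable probability.* Fix $\pi$ and the unprotected tables. Given $(T',Y,v)$, run $F$ on $v$, answering query number $j_a$ by $y_a$ and every other query from $T'$. Call the triple *regular* if, for each $a$, query number $j_a$ exists and is made to table $i_a$.

For a regular triple, let $(i_a,x_a)$ be the point of that query. Let $T$ be $T'$ with $y_a$ written at $(i_a,x_a)$, and let $y'_a=T'_{i_a}(x_a)$. Since no query is repeated, the computation just described is the ordinary computation $F^T(v)$.

The map
$$(T',(y_a)_a,v)\longmapsto(T,(y'_a)_a,v)$$
is a bijection from the regular triples onto the triples for which query number $j_a$ of $F^T(v)$ is made to table $i_a$, for every $a$. Its inverse runs $F^T(v)$ and swaps the same entries back. The protected tables, the strings and the seed are uniform. Hence, averaging over $\pi$ and the unprotected tables, with probability at least $\epsilon_1$ the triple is regular and $(T,v)$ satisfies $\mathcal E$. In that case, (16) shows that the output $z=F^T(v)$ satisfies
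$$M(z)\ge\lambda_1:=\frac\lambda2\Big(\frac{\gamma^2\eta D}N\Big)^r.$$

Given such a triple, with probability at least $\gamma^r/2$ each point $(i_a,x_a)$ receives color $a$ and all other points of this computation stay uncolored. Then $F^{\tilde T}(v)=z$. Writing $Z=F^{\tilde T}(v)$, we conclude that
$$\Pr[M(Z)\ge\lambda_1]\ge\epsilon_2:=\epsilon_1\gamma^k/2. \tag{17}$$

*From $M$ to $P_{\tilde T}$.* Fix everything except $v$. The outputs with $P_{\tilde T}(z)<\frac{\epsilon_2}2M(z)$ have total $P_{\tilde T}$-probability at most $\epsilon_2/2$, because $\sum_zM(z)=1$. Together with (17), this gives
$$\Pr\big[P_{\tilde T}(Z)\ge\lambda_1\epsilon_2/2\big]\ge\epsilon_2/2 .$$
Finally, $\epsilon_2\ge\epsilon N^{-O(1)}$, $r\ge|\mathcal J|$ and $\eta D\ge1$. The lemma follows. ∎

### B. Hiding the Challenge (Proof of Lemma 4)

Draw the tables $T$, and independent uniform $x$ and $y$. In the *ideal* experiment, the algorithm receives $y$, and its oracles are $T$ and an inverter drawn for $T$. In the *real* experiment, it receives $y$, and its oracles are $T^*=T[i,x\leftarrow y]$ and an inverter drawn for $T^*$. The tuple $T^*$ has the same law as $T$ and is independent of $x$, and $y=T^*_i(x)$. So these are the two experiments in Theorem 2.

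Fix $T$, $y$ and the coins of the algorithm, and assume that it does not repeat queries. For each $x$, couple the two experiments one query at a time, using an optimal coupling for each new answer of the inverter. If the histories agree so far, the next answers can differ in two ways. A table query gives different answers only if it is $(i,x)$. An inverter query gives different answers with probability
$$d\big(\mathsf{Sel}(T,z),\mathsf{Sel}(T^*,z)\big).$$
The law of the ideal history does not depend on $x$. Averaging over this history and over $x$, and using Theorem 1, the probability that the first disagreement occurs at a given query is at most $\xi+1/D$. Summing over the $q$ queries proves the lemma. ∎

## VI. Combiners for Some Classes of Primitives

We now apply Theorem 2 to the primitives of Section II-C.

**Theorem 3.** *Let $k$ be constant. Every fully black-box $(t,k)$-combiner for one-way functions, pseudorandom generators or pseudorandom functions has key length*
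$$m\ge(k-t+1)n-O(\log n).$$
*For one-way functions, the same bound holds for the output length.*

*More precisely, for every construction there is a polynomial $p$ such that, if one of these lengths is $(k-t+1)n-\Delta$, then every $(1/p(n),q)$-reduction has $q\ge2^{\Omega(\Delta)}/\mathrm{poly}(n)$. The constant in $\Omega(\cdot)$ does not depend on $n$ or $\Delta$.*

*Proof:* It suffices to prove the last statement.

*The candidates.* For one-way functions, let $f_i(x)$ be the first $n$ bits of $T_i(x)$. For the other two primitives, build $f_i$ from $T_i$ by Lemma 2.

Let $F^T(\pi,v)$ be the output of the construction on these candidates. For pseudorandom functions, let it be the first $m+1$ bits of the truth table. We store answers so that no query is repeated. Then $N=\mathrm{poly}(n)$.

The quantity $sn-\mu$ of Theorem 2 is at least $\Delta-1$. If it is less than $c\log N$, the asserted bound on $q$ is trivial. Otherwise, draw $(T,\mathsf{Inv})$ from Theorem 2.

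*The adversary.* For one-way functions, the adversary is $\mathsf{Inv}$. For the other two primitives, it reads the string $z$ from its challenge and accepts if $\mathsf{Inv}(\pi,z)\ne\bot$. For fixed oracles and fixed $\pi$, the accepted strings form a subset $\mathcal Z$ of the image of $F$. Since $m'\ge m+1$,
$$\Pr_v[F^T(v)\in\mathcal Z]\ge2^{-m}|\mathcal Z|\ge2\Pr_{z\text{ uniform}}[z\in\mathcal Z].$$
Thus, in all three cases, the advantage is at least half the success probability of $\mathsf{Inv}$. With probability at least $N^{-c}/2$ over the oracles, the advantage is at least $N^{-c}/4$. Choose the polynomial $p\ge4N^c$.

Let $R$ be a $(1/p,q)$-reduction, and let $a_i$ be its advantage against $f_i$, as a function of the oracles. Every set of $s$ indices meets $\mathcal S$. Hence
$$\sum_{i\in\mathcal S}\mathbb E\,a_i^2\ge\frac{N^{-c}}{2q^2}. \tag{18}$$
Each query of $R$ can be answered with $\mathrm{poly}(n)$ queries to $T$ and $\mathsf{Inv}$. We now bound the terms of (18) from above. Note that $1/D\le\zeta$.

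*One-way functions.* Let $R$ receive $f_i(x)$ and output $x'$. In the ideal experiment, $x'$ is independent of $x$. So Theorem 2 gives
$$\Pr[x'=x]\le\mathrm{poly}(n,q)\,\zeta.$$
Let $K=|f_i^{-1}(f_i(x))|$. Since $f_i$ is uniform, $\mathbb EK\le2$. Given the oracles and $f_i(x)$, the point $x$ is uniform in its fiber. By the Cauchy–Schwarz inequality,
$$(\mathbb E\,a_i)^2\le\mathbb EK\cdot\mathbb E\,\frac{\mathbf 1[f_i(x')=f_i(x)]}{K}\le2\Pr[x'=x].$$
Therefore $\mathbb E\,a_i^2\le\mathbb E\,a_i\le\mathrm{poly}(n,q)\sqrt\zeta$.

*Pseudorandom generators and functions.* By Lemma 2, there is a $\mathrm{poly}(n,q)$-query distinguisher $R'$ for $T_i$ whose signed advantage $a'$ satisfies $|a'|\ge a_i/\mathrm{poly}(n,q)$. The sign may depend on the oracles, and we remove it as in [21]. On input $y$, draw uniform $x_0$ and $y_0$, and output
$$\big(R'(T_i(x_0))-R'(y_0)\big)\,R'(y)\in\{-1,0,1\},$$
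using independent coins in the three executions. The means of this output in the real and ideal experiments differ by exactly $\mathbb E\,a'^2$. Theorem 2 therefore gives $\mathbb E\,a_i^2\le\mathrm{poly}(n,q)\,\zeta$.

In every case, comparison with (18) yields $\zeta\ge1/\mathrm{poly}(n,q)$. By the definition of $\zeta$,
$$2^{\Delta/(k(k+1))}\le\mathrm{poly}(n,q),$$
which is the asserted bound. ∎

**Corollary 1.** *A fully black-box combiner of two pseudorandom functions with $n$-bit keys needs a key of $2n-O(\log n)$ bits. In particular, no procedure that uses the two candidates as oracles can derive their keys from a single secret of $2n-\omega(\log n)$ bits and retain a black-box proof of robustness.*

**Remark 3.** By Proposition 1, Theorem 3 is tight up to the term $O(\log n)$ for all three primitives. For one-way functions with a public parameter, that term cannot be removed.

## VII. Conclusions

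We determined, up to a logarithmic additive term, the key length of fully black-box robust combiners for one-way functions, pseudorandom generators and pseudorandom functions. Independent keys for $k-t+1$ candidates are optimal, even for adaptive constructions with arbitrary post-processing and public randomness. The proof combines an inverter that is stable under planting a challenge with an iteration that spoils the candidates whenever this inverter fails. The results concern a constant number of candidates and classical black-box reductions. They do not cover a growing number of candidates, quantum reductions, or constructions that use the code of the candidates.

## Appendix: Proof of Lemma 1

Measure information in nats. Since the bits $B_x$ are independent,
$$\sum_xI(B_x;U)\le I\big((B_x)_x;U\big)\le H(U)\le m+1 .$$
By Pinsker's inequality,
$$I(B_x;U)\ge\rho\,\mathrm{KL}\big(P_{U\mid B_x=1}\,\|\,P_U\big)\ge2\rho\,d\big(P_U,P_{U\mid B_x=1}\big)^2 .$$
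Average over $x$ and apply the Cauchy–Schwarz inequality. ∎
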